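\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Simultaneous probes in full tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ keys is stored, in an order of our choosing, in a table with $n$ cells. Yao asked how large the universe of keys can be if membership is to be decided with $q$ probes. We answer this question asymptotically for non-adaptive probes: for each fixed $q \geq 2$, the largest universe has size $(c_q+o(1))n(\ln n)^q$, where $c_q$ is explicit. For two probes, where $c_2=0.790\ldots$, this closes the gap between Howard's bounds of $5n/2-3$ and $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

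We consider an extremal problem about the simplest of data structures, a table which holds a set of keys and nothing else. Whoever fills the table may choose only the order of the keys. The problem, which goes back to Yao~\cite{Y81}, is to decide how much this choice can help someone who wants to know whether a given key is present and may look at only a few cells.

We solve the version of this problem in which the cells have to be named before any of them is read. With two or more probes, such a table turns out to be asymptotically as good as an ordinary memory with $n$ words of $\log_2 n$ bits, and a simple counting bound is sharp, including its leading constant. The adaptive version of Yao's problem is not resolved here.

The results are stated in Section~\ref{sec:results}, which also reviews earlier work and gives the counting bound. The matching construction has two parts. In Section~\ref{sec:prices}, we attach prices to the cells so that every key can find a cell which is responsible for it, while no cell has too much to record. In Section~\ref{sec:words}, we show that almost every cell of a full table can be made to display any word we like, deal with the few cells which cannot and complete the proof.

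Throughout, $n$ is assumed to be sufficiently large. An event holds {\it with high probability} if its probability tends to $1$ as $n \to \infty$.

\section{Universe sizes for non-adaptive schemes} \label{sec:results}

We call the elements of $[m]$ {\it keys} and the elements of $[n]$ {\it cells}. A {\it non-adaptive $q$-probe scheme} specifies, for each $S \in {[m] \choose n}$, a table which has one element of $S$ in each cell and uses every element of $S$ once. It also specifies, for each key $x$, a set $P(x)$ of at most $q$ cells and a rule which, for every $S$, decides correctly from the contents of these cells whether $x \in S$. Let $N_q(n)$ be the largest $m$ for which there is such a scheme. A scheme for one universe restricts to a scheme for any smaller one.

In 1981, Yao~\cite{Y81} used Ramsey's theorem to show that, for adaptive probes and very large universes, nothing beats binary search in a sorted table. He asked for the largest universe that can be handled with $q$ probes and answered the question for one probe, proving that $N_1(n)=2n-2$ for $n>2$. With a large constant number of adaptive probes, Fiat and Naor~\cite{FN93} reached universes of size $\exp(n^c)$. In the other direction, He~\cite{H26} recently proved upper bounds of $O(n^2\log^2 n)$ for two adaptive probes and a tower of height $q-1$ for $q \geq 3$.

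The first non-adaptive case beyond Yao's theorem was studied by Howard~\cite{H14} (see also the account in~\cite{H26}), who proved that
$$5n/2-3 \leq N_2(n) \leq O(n^2\log n),$$
leaving the order of magnitude open. We find the asymptotic value of $N_2(n)$ and, more generally, of $N_q(n)$. To state the result, let
$$g(\alpha)=\alpha\ln\alpha-(\alpha-1)\ln(\alpha-1) \qquad \textrm{and} \qquad \gamma_q=\min_{\alpha \geq 2}\frac{\alpha^{1/q}}{g(\alpha)}.$$

\begin{theorem} \label{thm:fixed}
For every fixed $q \geq 2$,
$$N_q(n)=(\gamma_q^q+o(1))\,n(\ln n)^q.$$
In particular, $N_2(n)=(0.790\ldots+o(1))\,n(\ln n)^2$.
\end{theorem}

For $q=2$, the minimum is attained at $\alpha=4.14\ldots$. Theorem~\ref{thm:fixed} is a special case of the following result, in which $q$ may grow with $n$.

\begin{theorem} \label{thm:main}
For every $0<\epsilon<1$, there is $\delta>0$ such that, for all sufficiently large $n$ and all $q$ with $2 \leq q \leq \delta\ln n$,
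$$\big((1-\epsilon)\gamma_q\ln n\big)^q\, n \leq N_q(n) \leq \big((1+\epsilon)\gamma_q\ln n\big)^q\, n.$$
\end{theorem}

The upper bound comes from cell sampling, a method of Siegel~\cite{S04} and Panigrahy, Talwar and Wieder~\cite{PTW10}. Larsen, Pagh, Persiano, Pitassi, Yeo and Zamir~\cite{L24} applied this method to non-adaptive membership queries in an ordinary memory, in work which determines the number of probes needed by a dictionary up to a constant factor. For the upper bound, we only tune their argument. The new part of Theorem~\ref{thm:main} is the lower bound. Since $q$ appears in the exponent, this requires a scheme which wastes no probes at all. It would be interesting to find equally precise results when $q$ is of order $\log n$ or larger.

We first collect some estimates. The function $g$ is increasing and satisfies $\ln\alpha \leq g(\alpha) \leq \ln\alpha+1$. Writing $\alpha=e^{qv}$, we get
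$$\frac{e^v}{qv+1} \leq \frac{\alpha^{1/q}}{g(\alpha)} \leq \frac{e^v}{qv}.$$
For $q \geq 2$, the left-hand side is always at least $1/q$ and is more than $e/q$ when $v \geq 2$, while the right-hand side equals $e/q$ when $v=1$. Therefore,
\begin{equation} \label{eq:gamma}
1/q \leq \gamma_q \leq e/q
\end{equation}
and the minimum defining $\gamma_q$ is attained at some $\alpha \leq e^{2q}$.

For a real number $u \geq 0$, let $B(u)$ be the number of subsets of size at most $n$ in a set of size $\lfloor u \rfloor$. For integers $u \geq 2n$, the usual entropy estimates for binomial coefficients say that
\begin{equation} \label{eq:entropy}
\frac{e^{ng(u/n)}}{u+1} \leq {u \choose n} \leq B(u) \leq e^{ng(u/n)}.
\end{equation}
It follows that, for every real $u \geq 0$,
\begin{equation} \label{eq:B}
\ln B(u) \leq \frac{n}{\gamma_q}\left(\frac un\right)^{1/q}.
\end{equation}
For $u \geq 2n$, this is immediate from (\ref{eq:entropy}) and the definition of $\gamma_q$. For $u<2n$, we have $\ln B(u) \leq u\ln 2=ng(2)(u/2n) \leq ng(2)(u/2n)^{1/q}$, and $g(2)/2^{1/q} \leq 1/\gamma_q$.

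\vspace{3mm}
\noindent{\bf Proof of the upper bound in Theorem~\ref{thm:main}:}\, Suppose that $\delta \leq \epsilon/20$ and that there is a scheme for $[m]$. Let $\alpha \leq e^{2q}$ attain the minimum defining $\gamma_q$ and put
$$u=\lceil \alpha n \rceil, \qquad t=\left\lfloor (1-\epsilon/3)\frac{ng(\alpha)}{\ln n} \right\rfloor.$$
Since $1 \leq g(\alpha) \leq 2q+1 \leq 3\delta\ln n$, we have $q<t \leq n$. Moreover, $\ln u \leq (1+3\delta)\ln n$, so (\ref{eq:entropy}) gives
$$u^t \leq e^{(1-\epsilon/6)ng(\alpha)}<{u \choose n}.$$

We claim that every set $T$ of $t$ cells contains $P(x)$ for fewer than $u$ keys $x$. Otherwise, let $U$ be a set of $u$ such keys. By the last inequality, there are two different $n$-subsets of $U$ whose tables agree on $T$. A key which lies in only one of these subsets receives the same answer for both, a contradiction.

A uniformly random set of $t$ cells contains a given $P(x)$ with probability at least $((t-q)/n)^q$. Hence, $m((t-q)/n)^q \leq u-1 \leq \alpha n$. As $t-q \geq (1-\epsilon/2)ng(\alpha)/\ln n$, we conclude that $(m/n)^{1/q} \leq (1+\epsilon)\gamma_q\ln n$. \hfill$\Box$

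\section{Dividing the keys among the cells} \label{sec:prices}

Imagine for the moment that we may write any one of about $n$ different words in each cell. We will make every key $x$ of the universe, whether stored or not, the responsibility of a single cell in $P(x)$, its owner. If a cell owns $a$ keys, of which $b$ are in $S$, then not many more than ${a \choose b}$ words are needed for it to answer for all of them. The owners must be chosen according to $S$, so as to keep all of these binomial coefficients small, and yet $x$ must be able to identify its owner after reading only $P(x)$. We achieve this by letting each cell announce a price and sending each key to its cheapest cell.

We now fix the parameters for the rest of the paper. Let $0<\epsilon<1/100$ and put
$$\kappa=\epsilon^2/10, \qquad \eta=\kappa/10, \qquad C=\lceil 3/\kappa \rceil.$$
Let $\delta>0$ be sufficiently small in terms of $\epsilon$ and suppose that $2 \leq q \leq \delta\ln n$. We will construct a scheme for $m=\lfloor dn \rfloor$ keys, where
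$$d=\big((1-10\epsilon)\gamma_q\ln n\big)^q.$$
As $\epsilon$ is arbitrary, this proves the lower bound in Theorem~\ref{thm:main}. By (\ref{eq:gamma}), we have $2 \leq d \leq (e\ln n/q)^q \leq (e/\delta)^{\delta\ln n}$, so we may assume that
$$d \leq n^{\eta} \qquad \textrm{and} \qquad 3^{qC} \leq n^{\eta}.$$
We also put
$$s=\lfloor (1-\epsilon)n \rfloor, \qquad k=\lceil n^{1-\epsilon/2} \rceil, \qquad K=n^{1-3\epsilon}, \qquad D=\lceil n^{2\eta} \rceil, \qquad L=\lceil \ln^2 n \rceil.$$
Only the cells in $[s]$ will ever be probed. For $Z \subset [s]$, let $E(Z)$ be the set of keys $x$ with $P(x) \subset Z$ and let $e(Z)=|E(Z)|$.

Our first lemma provides probe sets for which the counting argument of the previous section finds no obstruction.

\begin{lemma} \label{lem:probes}
There are $q$-element sets $P(1),\ldots,P(m) \subset [s]$ such that
\begin{itemize}
\item[(i)] each cell is in at most $D$ of the sets and any two of the sets share at most one cell;
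\item[(ii)] $e(Z) \leq C|Z|$ whenever $|Z| \leq n^{1-\kappa}$;
\item[(iii)] $B(e(Z)) \leq n^{(1-6\epsilon)|Z|}$ whenever $|Z|>n^{1-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $m'=m+\lfloor \sqrt n \rfloor \leq (1+\epsilon)dn$ sets of size $q$ independently and uniformly at random. A given cell is expected to lie in at most $2dq=o(D)$ of them, so Chernoff's inequality shows that, with high probability, no cell lies in more than $D$. The expected number of pairs of sets which share two cells is at most $(m')^2q^4/s^2=o(\sqrt n)$. With high probability, we may therefore obtain (i) by deleting $\lfloor \sqrt n \rfloor$ of the sets. It remains to check that (ii) and (iii) hold with high probability before the deletion.

If $|Z|=t$, then $e(Z)$ is a binomial random variable with mean at most $\mu=m'(t/s)^q$. Suppose first that $1 \leq t \leq n^{1-\kappa}$. Since $q \geq 2$, we have $\mu/t \leq 2dt/n \leq 2n^{\eta-\kappa}$ and so
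$$\textrm{Pr}[e(Z) \geq Ct] \leq \left(\frac{e\mu}{Ct}\right)^{Ct} \leq n^{-(\kappa-\eta)Ct} \leq n^{-2t}.$$
There are at most $n^t$ choices for $Z$, so (ii) holds with high probability.

Now suppose that $t>n^{1-\kappa}$ and let $a=\epsilon t\ln n$. The expectation of $(1+\epsilon)^{e(Z)}$ is at most $e^{\epsilon\mu} \leq (1+\epsilon)^{(1+\epsilon)\mu}$. By Markov's inequality,
$$\textrm{Pr}[e(Z) \geq (1+\epsilon)\mu+a] \leq (1+\epsilon)^{-a} \leq e^{-\epsilon a/2}=n^{-5\kappa t}.$$
There are at most $(en/t)^t \leq n^{2\kappa t}$ choices for $Z$. Hence, with high probability, $e(Z) \leq (1+\epsilon)\mu+a$ for all such $Z$. Since $B(u+a) \leq 2^{a+1}B(u) \leq e^aB(u)$ for every $u$, inequality (\ref{eq:B}) then gives
\begin{align*}
\ln B(e(Z)) & \leq \frac{n}{\gamma_q}\left(\frac{(1+\epsilon)m'}{n}\right)^{1/q}\frac ts+a\\
& \leq (1+\epsilon)(1-10\epsilon)\frac ns\, t\ln n+\epsilon t\ln n \leq (1-6\epsilon)t\ln n,
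\end{align*}
where we used that $q \geq 2$ and $n/s \leq 1+2\epsilon$.
\end{proof}

We fix these probe sets from now on. In a full table, a few cells, depending on $S$, will be unable to display a price. The next lemma enlarges this set of cells so that its loss does not place too heavy a burden on any group of the others.

\begin{lemma} \label{lem:closure}
Every $Z_0 \subset [s]$ with $|Z_0| \leq k$ is contained in a set $Z \subset [s]$ with $|Z| \leq 2k$ such that
\begin{equation} \label{eq:closed}
B\big(e(V \cup Z)-e(Z)\big) \leq n^{(1-5\epsilon)|V|} \qquad \textrm{for all } V \subset [s] \setminus Z.
\end{equation}
\end{lemma}

\begin{proof}
Among the sets of size at most $n^{1-\kappa}$ which contain $Z_0$, choose $Z$ to maximize $e(Z)-2C|Z|$. Comparing $Z$ with $Z_0$ and using Lemma~\ref{lem:probes}(ii), we get
$$-2C|Z_0| \leq e(Z)-2C|Z| \leq -C|Z|,$$
so $|Z| \leq 2k$. Let $V \subset [s] \setminus Z$. If $|V \cup Z| \leq n^{1-\kappa}$, then $e(V \cup Z)-e(Z) \leq 2C|V|$ by maximality and the left-hand side of (\ref{eq:closed}) is at most $2^{2C|V|}$, which suffices. Otherwise, $|Z| \leq \epsilon|V|$, because $k=o(n^{1-\kappa})$. In this case, Lemma~\ref{lem:probes}(iii) bounds the left-hand side by $n^{(1-6\epsilon)(1+\epsilon)|V|} \leq n^{(1-5\epsilon)|V|}$.
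\end{proof}

For each cell $i$, fix distinct numbers $r_i(x) \in \{0,\ldots,D-1\}$ for the keys $x$ with $i \in P(x)$. Suppose that every cell $i \in [s] \setminus Z$ has been given a non-negative integer $\pi_i$, its {\it price}. For $i \in P(x) \setminus Z$, the {\it cost} of $i$ to $x$ is
$$\left\lfloor \frac{\pi_i+r_i(x)}{D} \right\rfloor.$$
The point of this definition is that raising a price by one changes the cost to at most one key. For $x \notin E(Z)$, the {\it owner} of $x$ is the cell of $P(x) \setminus Z$ with the least cost to $x$, where ties go to the cell with the smallest index. Given a set $S$ of keys, the {\it weight} of a cell $i$ is ${a_i \choose b_i}$, where $a_i$ is the number of keys that $i$ owns and $b_i$ is the number of these which lie in $S$.

The next lemma is the heart of the construction. We find the prices by raising those of overloaded cells, as in the auction algorithm of Bertsekas~\cite{B88}, but with the load of a cell measured by its weight.

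\begin{lemma} \label{lem:prices}
If $Z$ satisfies (\ref{eq:closed}) and $|S|=n$, then there are prices $\pi_i<DL$, for $i \in [s] \setminus Z$, under which every cell has weight at most $K$.
\end{lemma}

\begin{proof}
Start with all prices equal to zero. While some cell has weight greater than $K$, choose one such cell and raise its price by one. It is enough to show that no price ever reaches $DL$, since the process must then stop.

A step at cell $i$ moves at most one key from $i$ to another cell and changes no other owners. Gaining a key cannot lower the weight of a cell, while losing one divides the weight by at most $D$. Therefore, at all times, every cell with a positive price has weight at least $K/D \geq n^{1-4\epsilon}$.

Suppose that some price reaches $DL$. At that moment, for $0 \leq h \leq L$, let $V_h$ be the set of cells in $[s] \setminus Z$ with price at least $hD$, so that $V_L$ is non-empty. Let $h \geq 1$ and let $x$ be owned by a cell in $V_h$. This cell has cost at least $h$ to $x$, and hence so does every cell in $P(x) \setminus Z$. All of these cells must then lie in $V_{h-1}$. That is,
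$$x \in E(V_{h-1} \cup Z) \setminus E(Z).$$

Now choose, for each $i \in V_h$, any $b_i$ of the $a_i$ keys that $i$ owns. Each key has only one owner, so different choices give different subsets of $E(V_{h-1} \cup Z) \setminus E(Z)$, all of size $\sum_{i \in V_h}b_i \leq n$. By (\ref{eq:closed}),
$$n^{(1-4\epsilon)|V_h|} \leq \prod_{i \in V_h}{a_i \choose b_i} \leq n^{(1-5\epsilon)|V_{h-1}|}.$$
Hence, $|V_{h-1}| \geq (1+\epsilon)|V_h|$ for $1 \leq h \leq L$. This gives $|V_0| \geq (1+\epsilon)^L>n$, a contradiction.
\end{proof}

A key does not know which other keys share its owner, so the owner cannot simply give the index of a $b_i$-subset of its keys. Instead, it will name a set which separates its stored keys from its other keys. Random constructions of such separating families are well known (see, for example,~\cite{FLPS16}). We include the version that we need.

\begin{lemma} \label{lem:separate}
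For every set $X$ with $|X| \leq D$, there is a family $\mathcal{F}$ of at most $5D^2K$ subsets of $X$ with the following property. Whenever $A' \subset A \subset X$ and ${|A| \choose |A'|} \leq K$, there is $F \in \mathcal{F}$ with $F \cap A=A'$.
\end{lemma}

\begin{proof}
Choose $p$ uniformly from $[0,1]$ and then put each element of $X$ in $F$ independently with probability $p$. If $|A|=a$ and $|A'|=b$, then
$$\textrm{Pr}[F \cap A=A']=\int_0^1 p^b(1-p)^{a-b}\,dp=\frac{1}{(a+1){a \choose b}} \geq \frac{1}{2DK}.$$
Let $\mathcal{F}$ consist of $\lceil 4D^2K \rceil$ independent copies of $F$. There are at most $3^D$ pairs $(A,A')$, so $\mathcal{F}$ fails with probability at most $3^De^{-2D}<1$.
\end{proof}

For each cell $i \in [s]$, let $\mathcal{F}_i$ be the family given by this lemma for $X=\{x:i \in P(x)\}$. A {\it word} for cell $i$ is a pair $(\pi,F)$ with $\pi \in \{0,\ldots,DL-1\}$ and $F \in \mathcal{F}_i$. The set $W_i$ of words for $i$ satisfies
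$$|W_i| \leq 5D^3LK \leq n^{1-2\epsilon}.$$
With $Z=\emptyset$, Lemmas~\ref{lem:prices} and~\ref{lem:separate} already give a scheme for an ordinary memory whose $n$ cells each take $n$ values. The counting argument of Section~\ref{sec:results} also applies to such a memory, so the bounds of Theorem~\ref{thm:main} hold in that model.

\section{Using keys as words} \label{sec:words}

In a full table, a cell can only hold an element of $S$. We therefore let each key, when placed in cell $i$, stand for a word in $W_i$. The idea of spelling out information by a suitable choice of stored keys is that behind the rainbows of Fiat and Naor~\cite{FN93}. A rainbow spends several cells on each symbol, which we cannot afford, and with one cell per word there will be sets $S$ for which some words are missing. To cope with this, we let most keys stand for a special symbol $*$, which is then always available. A cell which displays $*$ is said to be {\it silent}.

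\begin{lemma} \label{lem:words}
There are functions $\phi_i:[m] \to W_i \cup \{*\}$, for $i \in [s]$, such that
\begin{itemize}
\item[(i)] for each $i$, at most $\epsilon n/4$ keys $y$ have $\phi_i(y) \neq *$;
\item[(ii)] for every set $R$ of at least $(1-\epsilon/2)n$ keys, there is $Z_0 \subset [s]$ with $|Z_0|<k$ such that, for any choice of words $w_i \in W_i$ for $i \in [s] \setminus Z_0$, there are distinct $y_i \in R$ with $\phi_i(y_i)=w_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose all of the values $\phi_i(y)$ independently, giving each word of $W_i$ probability $p=n^{-1+\epsilon}$ and giving the remaining probability to $*$. For each $i$, the expected number of keys with $\phi_i(y) \neq *$ is at most $mn^{-\epsilon}=o(n)$. By Chernoff's inequality, (i) holds with high probability.

We claim that, with high probability, for every set $J$ of $k$ cells and every choice of words $w_i$ for $i \in J$, fewer than $\epsilon n/2$ keys $y$ satisfy $\phi_i(y) \neq w_i$ for all $i \in J$. Indeed, for fixed cells and words, the probability that a given set of at least $\epsilon n/2$ keys all behave in this way is at most $\exp(-pk\epsilon n/2) \leq \exp(-\epsilon n^{1+\epsilon/2}/2)$. The number of choices for the keys, cells and words is at most $2^mn^{2k} \leq \exp(2n^{1+\eta})$, and $\eta<\epsilon/2$. Fix functions which satisfy both (i) and the claim.

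Given $R$, call a set of cells $J$, together with a choice of words $w_i$ for $i \in J$, {\it crowded} if
$$\Big|R \cap \bigcup_{i \in J}\phi_i^{-1}(w_i)\Big| \leq |J|.$$
If $|J| \geq k$, then the left-hand side is greater than $|R|-\epsilon n/2 \geq s$. Hence, every crowded set has fewer than $k$ cells. Let $Z_0$ be a crowded set of maximum size, possibly empty. The union of two disjoint crowded sets is crowded, so no non-empty subset of $[s] \setminus Z_0$ is crowded, whatever words are chosen for it. Property (ii) now follows from Hall's theorem.
\end{proof}

A key has no owner if all of its cells are silent. Such a key will be answered by a fixed function of the actual contents of these cells, and it is essential here that there are at least two of them. The proof of the next lemma is a greedy embedding in the style of Graham, R\"odl and Ruci\'nski~\cite{GRR00}.

\begin{lemma} \label{lem:silent}
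There are functions $\rho_x:[m]^{P(x)} \to \{0,1\}$, for $x \in [m]$, with the following property. Suppose that $Z \subset [s]$ has size at most $2k$, that each $i \in Z$ is given a set $A_i$ of at least $\epsilon n/5$ keys and that each $x \in E(Z)$ is given a bit $\beta_x$. Then there are distinct $y_i \in A_i$, for $i \in Z$, such that $\rho_x\big((y_i)_{i \in P(x)}\big)=\beta_x$ for all $x \in E(Z)$.
\end{lemma}

\begin{proof}
Choose all values of all the functions independently and uniformly at random. Fix a key $x$, two cells of $P(x)$, the contents of its other $q-2$ cells and sets $A$ and $A'$ of keys with sizes $a,a' \geq \sqrt n$. We may then regard $\rho_x$ as a function on $A \times A'$. By Hoeffding's inequality, the probability that it takes some value on less than a third of $A \times A'$ is at most $2e^{-aa'/18}$. For given $a$ and $a'$, there are at most $q^2m^{q+a+a'}$ choices, while $aa' \geq \sqrt n(a+a')/2$. By the union bound, we may fix the functions so that, for every such choice, each value is taken on at least a third of $A \times A'$.

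By Lemma~\ref{lem:probes}(ii), every non-empty $Z' \subset Z$ has a cell which lies in $P(x)$ for at most $qC$ keys $x \in E(Z')$. By repeatedly putting such a cell last, we may order $Z$ so that each cell is the last cell of $P(x)$ for at most $qC$ keys $x \in E(Z)$.

We choose the $y_j$ in this order, shrinking the sets $A_i$ as we go. When the second last cell of $P(x)$ is filled, for some $x \in E(Z)$ with last cell $i$, we keep only those elements of $A_i$ which would give $\rho_x$ the value $\beta_x$. We will ensure that at least a third of $A_i$ is kept each time, so that every $A_i$ always has size at least
$$3^{-qC}\epsilon n/5 \geq \epsilon n^{1-\eta}/5>D\sqrt n+2k.$$

Suppose that it is time to choose $y_j$. There are at most $D$ keys $x \in E(Z)$ for which $j$ is the second last cell and, by Lemma~\ref{lem:probes}(i), their last cells are distinct. For such an $x$, with last cell $i$, call a value of $y_j$ {\it bad} if it would keep less than a third of the current set $A_i$. There are fewer than $\sqrt n$ bad values for $x$, as otherwise the set of bad values and $A_i$ would contradict the choice of $\rho_x$. At most $2k$ keys have been used already, so some unused element of $A_j$ is not bad for any $x$. We take this element as $y_j$. Once all cells are filled, every $\rho_x$ with $x \in E(Z)$ has the required value.
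\end{proof}

\noindent{\bf Proof of the lower bound in Theorem~\ref{thm:main}:}\, We first describe the rule for a key $x$. It reads the contents $y_i$ of the $q$ cells $i \in P(x)$ and computes the symbols $\phi_i(y_i)$. If all of these cells are silent, it answers yes exactly when $\rho_x\big((y_i)_{i \in P(x)}\big)=1$. Otherwise, each cell $i$ which is not silent displays a word $(\pi_i,F_i)$. Among these cells, the rule finds the one with the least cost to $x$, with ties going to the smallest index, and answers yes exactly when $x$ lies in the set displayed by that cell. This rule does not depend on the stored set.

Now let $S$ be any set of $n$ keys. Partition $S$ into sets $R$ and $R'$ with $|R'|=\lfloor \epsilon n/2 \rfloor$. Apply Lemma~\ref{lem:words}(ii) to $R$ to get $Z_0$, then Lemma~\ref{lem:closure} to get $Z \supset Z_0$ and then Lemma~\ref{lem:prices} to get prices $\pi_i$ for the cells in $[s] \setminus Z$. Every such cell $i$ has weight at most $K$. By Lemma~\ref{lem:separate}, there is $F_i \in \mathcal{F}_i$ such that a key owned by $i$ is in $F_i$ if and only if it is in $S$. We fill the table in three steps.
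\begin{itemize}
\item By the choice of $Z_0$, we may fill the cells $i \in [s] \setminus Z$ with distinct keys $y_i \in R$ such that $\phi_i(y_i)=(\pi_i,F_i)$.
\item For $i \in Z$, let $A_i=\{y \in R':\phi_i(y)=*\}$, which has size at least $\epsilon n/5$ by Lemma~\ref{lem:words}(i). We fill the cells of $Z$ by Lemma~\ref{lem:silent}, taking $\beta_x=1$ if and only if $x \in S$.
\item The remaining $n-s$ elements of $S$ go, in any order, in the cells outside $[s]$.
\end{itemize}

The silent cells in $[s]$ are precisely those of $Z$. Therefore, a key $x \in E(Z)$ receives the answer $\beta_x$, which is correct. Any other key $x$ finds its owner $i$ and receives the answer yes if and only if $x \in F_i$, that is, if and only if $x \in S$. Hence, $N_q(n) \geq m$, which completes the proof. \hfill$\Box$

\end{document}
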